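\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nm}[1]{\Vert#1\Vert}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\def\R{\mathbb{R}}\def\p{\partial}\def\dt{\partial_t}\def\ls{\lesssim}
\def\dm{\mathbb{D}}\def\K{\mathbb{K}}\def\X{\mathbb{X}}\def\Y{\mathbb{Y}}
\def\A{\mathbb{A}}\def\cA{\mathcal{A}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}\def\cQ{\mathcal{Q}}\def\cT{\mathcal{T}}
\def\fE{\mathfrak{E}}\def\fD{\mathfrak{D}}\def\ep{\epsilon}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\id}{id}

\begin{document}
\title[Viscous Surface Waves over a Curved Bottom]{Global Wellposedness and
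Decay of\\ Viscous Surface Waves over a Curved Bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q30, 35R35, 76D03, 76E17}

\begin{abstract}
We study a horizontally infinite layer of viscous incompressible fluid, subject
to gravity and without surface tension. L.~Wu proved local wellposedness over
any smooth asymptotically flat bottom, and global wellposedness over a flat
bottom for small data in $H^{16}\times H^{16+1/2}$ satisfying a low frequency
condition. Y.~Wang removed the low frequency condition and recorded the curved
bottom as an open problem. We solve that problem in three dimensions. For every
bottom allowed in Wu's local theorem, small data in $H^\sigma\times H^s$ with
$\sigma>1/2$ and $s>2$ produce a unique global solution, whose surface is
asymptotic to a solution of the heat equation. This covers the whole subcritical
range, and no low frequency condition or higher compatibility condition is
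needed. In two dimensions we obtain the corresponding result when the initial
surface is also small in $L^1$.\\
\textbf{Keywords:} free surface, curved bottom, low regularity
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Problem Presentation}
A viscous incompressible fluid fills the region
\[
\Omega(t)=\{(y',y_3)\in\R^n\times\R:\ -b(y')<y_3<\eta(y',t)\}.
\]
Our main concern is $n=2$. We treat $n=1$ at the same time, and the index $3$
denotes the vertical direction in both cases. The bottom satisfies, for some
constant $b_0>0$,
\begin{equation}\label{bottom}
\inf b>0,\qquad b-b_0\in H^m(\R^n)\ \text{ for all } m\geq0.
\end{equation}
Neither its amplitude nor its slope has to be small. After viscosity and gravity
are scaled to $1$, the equations are
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\dt u+u\cdot\nabla u+\nabla p=\Delta u,\quad \dv u=0&\text{in }\Omega(t),\\
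(pI-\dm u)\nu=\eta\nu,\quad \dt\eta=u_3-u'\cdot D\eta&\text{on }\{y_3=\eta\},\\
u=0&\text{on }\{y_3=-b\},\\
(u,\eta)|_{t=0}=(u_0,\eta_0).
\end{array}\right.
\end{equation}
Here $\dm u=\nabla u+\nabla u^T$, $\nu$ is the outer unit normal, and $D$ is the
horizontal gradient. We call $u_0\in H^\sigma(\Omega(0))$ \emph{admissible} if
$\dv u_0=0$ and, on the bottom, $u_0=0$ when $\sigma>1/2$ and $u_0\cdot\nu=0$
when $\sigma<1/2$.

\subsection{Previous Results}
The local theory goes back to Solonnikov \cite{So} and Beale \cite{Be1}. Guo and
Tice \cite{GT1} developed an energy method for small data. Wu \cite{Wu} extended
it to large data in $H^{2N}\times H^{2N+1/2}$, $N\geq3$, over bottoms satisfying
\eqref{bottom}. Ren, Xiang and Zhang \cite{RXZ} obtained local solutions for data
in $H^2\times H^{5/2}$.

Global solutions over a curved bottom are known when there is surface tension
\cite{Be2} and when the domain is horizontally periodic \cite{GT3}. Saito
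\cite{Sa} treated the layer without gravity.

For \eqref{NS} itself, Sylvester \cite{Sy} and Tani and Tanaka \cite{TT} studied
global existence at higher regularity, with no assertion about decay; see the
discussion of these papers in \cite{GT2,Wa}. Guo and Tice \cite{GT2} proved
global existence and decay for $n=2$ and a flat bottom. They require data in
$H^{20}\times H^{20+1/2}$, a hierarchy of compatibility conditions, and smallness
of $|D|^{-\lambda}(u_0,\eta_0)$ in $L^2$ for some $\lambda\in(0,1)$. The global
theorem of \cite{Wu} has a shorter proof and needs $H^{16}\times H^{16+1/2}$.
Gui \cite{Gui} lowered the regularity and removed the compatibility conditions
on time derivatives, keeping a flat bottom and a low frequency condition. Wang
\cite{Wa} removed the low frequency condition for $n=1,2$, with a flat bottom
and data in $H^{20}\times H^{20+1/2}$. He states in \cite[Section 1.3]{Wa} that
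the case of a curved bottom is open. In \cite{GT2,Wu,Gui,Wa} the decay is
obtained by commuting the system with horizontal derivatives, and a curved
bottom does not allow this.

\subsection{Geometric Formulation}
Let $\Omega=\{-b(x')<x_3<0\}$, with top $\Sigma$ and bottom $\Sigma_b$. Fix a
smooth function $\chi(x_3)$ equal to $1$ for $x_3\geq-\frac14\inf b$ and to $0$
for $x_3\leq-\frac12\inf b$. Set
\[
\bar\eta=\chi(x_3)e^{x_3\langle D\rangle}\eta,\qquad
\Phi_\eta(x)=x+\bar\eta(x)e_3,
\]
and let $B_\eta$ be the cofactor matrix of $\nabla\Phi_\eta$. For small $\eta$
the field
\begin{equation}\label{piola}
w=B_\eta^T(u\circ\Phi_\eta)
\end{equation}
is divergence free in $\Omega$ and vanishes on $\Sigma_b$. The kinematic
condition becomes $\dt\eta=\gamma w$, where $\gamma w=w_3|_\Sigma$. We call
$U=(w,\eta)$ the \emph{state} of the fluid.

We also use Lagrangian coordinates $X=\Phi_{\eta_0}+\int_0^tv$, with
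$v=u\circ X$ and $q=p\circ X$. Put
\[
F=\nabla X-I,\quad J=\det\nabla X,\quad \cA=(\nabla X)^{-T},\quad B=J\cA,\quad
\nu=Be_3/|Be_3|,\quad \zeta=X_3|_\Sigma,
\]
and $(\dm_\cA v)_{ij}=\cA_{ik}\p_kv_j+\cA_{jk}\p_kv_i$. Multiply the momentum
equation by $J$, and split the stress condition into its tangential and normal
parts. Then \eqref{NS} becomes
\begin{equation}\label{Lag}
\left\{\begin{array}{ll}
\dt v-\dv\dm v+\nabla q=f,\quad \dv v=\dv R&\text{in }\Omega,\\
(qI-\dm v)e_3=\zeta e_3+h,\quad \dt\zeta=v_3&\text{on }\Sigma,\\
v=0&\text{on }\Sigma_b,\\
v(0)=w_0+R(0),\quad\zeta(0)=\eta_0,
\end{array}\right.
\end{equation}
where $(f,R,h)=\cN(v,q)$ is given by
\begin{equation}\label{N}
\begin{gathered}
f=(1-J)\dt v+(I-B)\nabla q+\dv\big((\dm_\cA v)B-\dm v\big),\qquad R=(I-B^T)v,\\
h_i=\p_iX\cdot(\dm_\cA v)\nu-(\dm v)_{i3}\ \ (i\leq n),\qquad
h_3=\nu\cdot(\dm_\cA v)\nu-(\dm v)_{33}.
\end{gathered}
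\end{equation}
The surface is recovered from $\eta(X'|_\Sigma,t)=\zeta$.

By a \emph{solution} of \eqref{NS} on $[0,T]$ we mean one for which each $X(t)$
is a $C^1$ diffeomorphism onto $\Omega(t)$, and $(v,q)$ solves
\eqref{Lag}--\eqref{N} in the space $\X_T^{s+1/2}$ of Section \ref{prelim}. In
particular $v\in L^\alpha H^{s+1/2}$ and $\dt v,\nabla q\in L^\alpha H^{s-3/2}$
for an exponent $\alpha>1$.

\subsection{Main Theorem}
\begin{theorem}\label{main}
Let $n=2$ and let $b$ satisfy \eqref{bottom}. Let $2<s<5/2$,
$s-3/2<\sigma\leq1$ and $0\leq s_0<s$. There exist $\ep_0,C>0$ with the following
property. If $u_0$ is admissible and
\[
\ep:=\nm{u_0}_{H^\sigma(\Omega(0))}+\nm{\eta_0}_{H^s}\leq\ep_0,
\]
then \eqref{NS} has a unique solution on $[0,\infty)$. For all $t\geq0$,
\begin{gather}
\nm{\eta(t)}_{H^{s_0}}+\int_t^{t+1}\nm{u}_{H^{s_0+1/2}(\Omega(\tau))}\,d\tau
\leq C\ep,\qquad \nm{\eta(t)}_{H^s}\leq C\ep(1+t)^{C\ep},\label{bound}\\
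\nm{u(t)}_{L^2(\Omega(t))}+\nm{\eta(t)}_{L^\infty}\leq\frac{C\ep}{(1+t)^{1/2}},
\qquad\int_t^{t+1}\nm{u}_{W^{1,\infty}(\Omega(\tau))}\,d\tau\leq\frac{C\ep}{1+t}.
\label{decay}
\end{gather}
\end{theorem}

\begin{theorem}\label{2d}
Let $n=1$, $3/2<s<5/2$, $s-3/2<\sigma\leq1$ and $\sigma\neq1/2$. Then the
statement of Theorem \ref{main} holds with
$\ep=\nm{u_0}_{H^\sigma}+\nm{\eta_0}_{H^s}+\nm{\eta_0}_{L^1}$.
\end{theorem}

\begin{theorem}\label{heat}
Let $\kappa=b_0^3/3$ and $\eta^\flat(t)=e^{\kappa t\Delta}\eta_0$. The solutions
above satisfy
\begin{gather*}
\nm{\eta(t)-\eta^\flat(t)}_{L^2}\leq\frac{C\ep\log(2+t)}{(1+t)^{1/2}},\qquad
\nm{\eta(t)-\eta^\flat(t)}_{L^\infty}\leq\frac{C\ep\log(2+t)}{(1+t)^{1/2+n/4}},\\
\nm{u(t)}_{L^2(\Omega(t))}\leq C\nm{D\eta^\flat(t)}_{L^2}
+\frac{C\ep\log(2+t)}{1+t}.
\end{gather*}
\end{theorem}

\begin{remark}
Without gravity and bottom, the system is invariant under
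$(u,\eta)\mapsto(\lambda u,\lambda^{-1}\eta)(\lambda\,\cdot,\lambda^2t)$. The
critical exponents are $\sigma=(n-1)/2$ and $s=1+n/2$. After lowering $s$ and
$\sigma$ if necessary, the theorems apply to every pair of exponents above these
values.

Let $n=2$. By Theorem \ref{heat}, the power $1/2$ for $\nm{\eta}_{L^\infty}$ in
\eqref{decay} is optimal, because it is optimal for the heat equation. If
$|D|^{-\lambda}\eta_0\in L^2$ with $0<\lambda<1$, small or not, we recover the
rates $\nm{\eta}_{L^2}^2=O(t^{-\lambda})$ and
$\nm{u}_{L^2}^2=O(t^{-1-\lambda})$ known for a flat bottom.
\end{remark}

\begin{remark}
We do not treat the critical exponents themselves, and we do not estimate the
high order norms that appear in \cite{Wu,Wa}. For $n=1$ and a curved bottom, we
do not know whether the $L^1$ condition can be removed.
\end{remark}

The proof follows the state along a sequence of times whose gaps lie in
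$[1/2,1]$. We solve in Lagrangian coordinates on each gap and flatten again at
its end. The linearized problem is analyzed with time derivatives only, which do
commute with the bottom. A comparison with the lubrication approximation then
shows that the slope of the long waves is $O(1/t)$ when $n=2$, with no
logarithmic loss. Short waves of frequency $\xi$ are damped at the rate
$1/(2|\xi|)$. This damping absorbs the growth $t^{C\ep}$ caused by the
nonintegrable velocity.

Several ideas are borrowed. The parabolic spaces and the Laplace transform are
used as in Beale \cite{Be1,Be2}. Coupling a growing high norm to a decaying low
norm is the two-tier method of Guo and Tice \cite{GT2}. Wang \cite{Wa} showed
that a rate $\ep/t$ can suffice in such a scheme. Our time exponent near $1$
imitates the maximal $L^1$ regularity of \cite{DHMT,OS}, and we use damping on
dyadic blocks as in Danchin \cite{Da}.

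\subsection{Convention and Terminology}
\begin{enumerate}
\item $\nm{\cdot}_\rho$ and $|\cdot|_\rho$ are the norms of $H^\rho(\Omega)$ and
$H^\rho(\Sigma)$, and $(\cdot,\cdot)$ is the $L^2$ product on either set. Primes
denote horizontal components.
\item $A_1\ls A_2$ means $A_1\leq CA_2$, where $C$ depends only on $b$ and the
fixed exponents. The word ``small'' refers to constants of the same kind.
\item $\Delta_j$, $j\geq0$, are the Littlewood--Paley blocks on $\R^n$ of
\cite{BCD}, with symbols supported in
$\frac34 2^j\leq|\xi|\leq\frac83 2^j$. We write
$[\eta]_\rho^2=\sum_{j\geq0}4^{j\rho}|\Delta_j\eta|_0^2$.
\item $P$ is a smooth radial multiplier with values in $[0,1]$, equal to $1$ for
$|\xi|\leq1/4$ and to $0$ for $|\xi|\geq1/2$. We write $\eta_l=P\eta$ and
$\eta_h=\eta-P\eta$.
\item For a horizontal field $\Psi$ we put $\cC\Psi=(\p_3\Psi,-D\cdot\Psi)$,
which is divergence free.
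\end{enumerate}

\subsection{Structure of This Paper}
Section 2 constructs solutions on a unit time interval. Section 3 proves the
three theorems. The appendices collect analytic tools and facts on the steady
Stokes system.

\section{Local Wellposedness for Rough Data}

\subsection{Preliminaries}\label{prelim}
Fix $s_*\in(s,5/2)$ and $\alpha\in(1,2)$ such that
\begin{equation}\label{alpha}
s_*-\tfrac32<s_*+\tfrac12-\tfrac2\alpha<\sigma.
\end{equation}
Since $s-3/2>(n-1)/2$, we can fix $\beta>n+1$ and then $s_1\in(1+n/2,s)$ such that
\begin{equation}\label{beta}
H^{s_1-3/2}(\Omega)\subset L^\beta(\Omega),\qquad
s-s_1\leq\vartheta_0:=\tfrac n2\big(\tfrac12-\tfrac1\beta\big).
\end{equation}
Increasing $s_0$, we assume $s_1<s_0<s$. The letter $\theta$ stands for one of
$s_1,s_0,s$, and in Theorem \ref{linear} also for $s_*$. We always write
\[
r=\theta+\tfrac12,\qquad r_1=s_1+\tfrac12,\qquad r_*=s_*+\tfrac12.
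\]
Thus $2<r<3$ and $r-1<2/\alpha$. The spaces $H^{r_1-1}\subset W^{1,\beta}$ are
algebras. Moreover $W^{1,\beta}$ multiplies $H^\rho$ for $0\leq\rho\leq1$, and
$L^\beta\cdot H^1\subset L^2$.

Let ${}_0H^1$ consist of the $H^1$ fields vanishing on $\Sigma_b$, and let
${}_0H^\sigma=[L^2,{}_0H^1]_\sigma$. For $\sigma\neq1/2$ this is $H^\sigma$, with
zero trace on $\Sigma_b$ if $\sigma>1/2$. Let $V^\sigma$ be the admissible fields
in $H^\sigma(\Omega)$, let $V=V^1$, and let $H$ be the closure of $V$ in $L^2$.
The form $a(w,\phi)=\frac12\int_\Omega\dm w:\dm\phi$ is coercive on $V$ by Korn's
inequality. It defines the Stokes operator $A$ on $H$. For data as in the
theorems, \eqref{piola} gives $w_0\in V^\sigma$ with $\nm{w_0}_\sigma\ls\ep$.

For $0\leq\rho<2/\alpha$, let $\K_T^\rho$ be the functions on $(0,T)$ whose
extension by zero belongs to
\[
\K^\rho=L^\alpha(\R;H^\rho(\Omega))\cap H^{\rho/2,\alpha}(\R;L^2(\Omega)),
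\]
with the norm of that extension. Here $H^{\rho/2,\alpha}$ is the Bessel potential
space. For a Banach space $Y$ put
$\nm{g}_{\A(Y)}=\nm{g}_{L^\infty(0,T;Y)}+\nm{\dt g}_{L^\alpha(0,T;Y)}$. Define
\begin{align*}
\nm{(v,q)}_{\X_T^r}&=\nm{v(0)}_\sigma+\nm{(v,\nabla v)}_{\K_T^{r-1}}
+\nm{(\dt v,q,\nabla q)}_{\K_T^{r-2}},\\
\nm{(f,R,h)}_{\Y_T^r}&=\nm{R(0)}_\sigma+\nm{(\dv R,h)}_{\K_T^{r-1}}
+\nm{(f,\dt R)}_{\K_T^{r-2}}.
\end{align*}
In these spaces $v$ and $R$ belong to $L^\alpha({}_0H^1)$ and have initial values
in ${}_0H^\sigma$. The function $h$ is defined in $\Omega$ and enters \eqref{Lag}
through its trace. Note that $\nm{v}_{\A(H^{r-2})}\ls\nm{(v,q)}_{\X_T^r}$. All
constants are uniform in $T\leq1$, and we omit $T$ when $T=1$.

\subsection{Linear Navier-Stokes Estimates}
\begin{theorem}\label{linear}
Let $T\leq1$, $w_0\in V^\sigma$, $\eta_0\in H^{\theta-1}$ and
$(f,R,h)\in\Y^r_T$. Then \eqref{Lag} has a unique solution in $\X^r_T$, and
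\[
\nm{(v,q)}_{\X_T^r}\ls\nm{w_0}_\sigma+|\eta_0|_{\theta-1}+\nm{(f,R,h)}_{\Y_T^r}.
\]
\end{theorem}
\begin{proof}
Uniqueness follows from the energy identity. Lemma \ref{K} is used throughout.

\step{1: reduction to zero initial data}
We move $\bar\eta_0e_3\in H^{r-1}$ into $h$. Let $\cQ$ be the operator of Lemma
\ref{Q}. Then $(\cQ R,0)\in\X_T^r$, and subtracting it from the solution makes
the velocity divergence free. The new initial value
$w^0=w_0+(1-\cQ)R(0)$ belongs to $D(A^{\sigma/2})$.

Write $w^0=\sum_jw^j$, where $w^j$ has $A$-spectrum in $[4^j,4^{j+1})$. The index
$j$ is bounded below, and $\nm{w^j}_0\ls2^{-j\sigma}\nm{A^{\sigma/2}w^0}_0$. Let
$q^j(t)$ be the pressure of $e^{-|t|A}w^j$. By Lemma \ref{stokes} and
interpolation, for $i=0,1$,
\[
\nm{\dt^ie^{-|t|A}w^j}_\rho+2^{j(\rho-2)}\nm{\dt^iq^j}_1
\ls2^{j(2i+\rho)}e^{-4^j|t|}\nm{w^j}_0\qquad(0\leq\rho\leq3),
\]
and $\nm{q^j}_{r-1}\ls2^{jr}e^{-4^j|t|}\nm{w^j}_0$. The same bounds hold for
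$Aw^j$ in place of $w^j$. Interpolate between $L^\alpha(\R)$ and
$W^{1,\alpha}(\R)$, and restrict to $(0,T)$. Each $\K$-norm in the definition of
$\X^r_T$ is then $\ls2^{j(r-2/\alpha)}\nm{w^j}_0$. This is summable by
\eqref{alpha}. So $e^{-tA}w^0$ and its pressure lie in $\X_T^r$, and we subtract
them too.

These subtractions change $f$ by terms in $\K_T^{r-2}$ and $h$ by terms in
$\K_T^{r-1}$, all with the required bounds. Hence we may assume that $R$, $w_0$
and $\eta_0$ vanish. We extend $f$ and $h$ by zero in time.

\step{2: the resolvent problem}
The Laplace transform leads to the problem of finding $w\in V$ with
\[
\lambda(w,\phi)+a(w,\phi)+\lambda^{-1}(\gamma w,\gamma\phi)
=(f,\phi)-(h|_\Sigma,\phi|_\Sigma)\qquad(\phi\in V).
\]
Put $\nm{g}_{\rho,\lambda}=\nm{g}_\rho+|\lambda|^{\rho/2}\nm{g}_0$. For
$|\arg\lambda|<3\pi/4$ and $|\lambda|>\lambda_0$ with $\lambda_0$ large, the
modulus of the left side at $\phi=w$ controls $\nm{w}_{1,\lambda}^2$. So there is
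a unique solution, and it is holomorphic in $\lambda$. The trace inequality
$|g|_0\ls|\lambda|^{-1/4}\nm{g}_{1,\lambda}$ gives
$|\lambda|^{1/2}\nm{w}_{1,\lambda}\ls\nm{f}_0+\nm{h}_{1,\lambda}$. By Lemma
\ref{stokes},
\[
\nm{w}_{2,\lambda}+\nm{q}_1\ls\nm{f}_0+\nm{h}_{1,\lambda}.
\]
Multiply this by $|\lambda|^{(r-2)/2}$. Interpolation gives
$|\lambda|\nm{w}_{r-2}\ls|\lambda|^{(r-2)/2}\nm{w}_{2,\lambda}$, so a second use
of Lemma \ref{stokes} yields
\begin{equation}\label{res}
\nm{w}_{r,\lambda}+\nm{q}_{r-1}+|\lambda|^{(r-2)/2}\nm{q}_1
\ls\nm{f}_{r-2,\lambda}+\nm{h}_{r-1,\lambda}.
\end{equation}

\step{3: inversion}
With $\Lambda$ as in Appendix \ref{time}, we have
$\nm{g}_{\rho,\lambda}\approx\nm{(\Lambda^\rho+\lambda^{\rho/2})g}_0$ for
$\rho\leq2$. Compose the solution operator with
$(\Lambda^\rho+\lambda^{\rho/2})^{-1}$, taking $\rho=r-2$ for $f$ and $\rho=r-1$
for $h$. By \eqref{res} and interpolation, Lemma \ref{mikhlin} applies to each
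quantity in the norm of $\X^r_T$. We obtain a solution that vanishes for $t<0$.
After multiplication by $e^{-2\lambda_0t}$ it satisfies
$v,\nabla v\in\K^{r-1}$ and $\dt v,q,\nabla q\in\K^{r-2}$. Restriction to $(0,T)$
finishes the proof.
\end{proof}

\subsection{Forcing Estimates}
The next estimate allows us to subtract a steady flow that is measured only in
$L^\infty$. Let $(v,q)\in\X_T^r$ and $\eta_0\in H^\theta$. Let $W$ and $\pi$ be
smooth and independent of time, with $(W,\pi)\in\X^r_T$. Set
\begin{gather*}
\fE_\theta=|\eta_0|_\theta+\nm{(v,q)}_{\X_T^r},\qquad
\mu=\nm{F}_{\A(W^{1,\beta})},\\
\fD_\theta=\nm{W}_{W^{3,\infty}}+\nm{\nabla\pi}_{W^{1,\infty}}
+\nm{(v-W,q-\pi)}_{\X_T^r}.
\end{gather*}
Since $F=\nabla(\bar\eta_0e_3)+\int_0^t\nabla v$, we have
$\nm{F}_{\A(H^{r-1})}\ls\fE_\theta$ and $\mu\ls\fE_{s_1}$.

\begin{lemma}\label{forcing}
If $\fE_{s_1}$ is small, then
\begin{equation}\label{tame}
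\nm{\cN(v,q)}_{\Y_T^r}\ls\mu\,\fD_\theta+\fE_\theta\,\fD_{s_1}.
\end{equation}
For two such pairs with the same $\eta_0$,
\begin{equation}\label{lip}
\nm{\cN(v^1,q^1)-\cN(v^2,q^2)}_{\Y_T^{r_1}}
\ls(\fE^1_{s_1}+\fE^2_{s_1})\nm{(v^1-v^2,q^1-q^2)}_{\X_T^{r_1}}.
\end{equation}
\end{lemma}
\begin{proof}
Let $G$ denote any function of $F$ that is analytic near $0$ and vanishes at $0$.
Expanding in the Banach algebra $\A(W^{1,\beta})$ gives
$\nm{G}_{\A(W^{1,\beta})}\ls\mu$. Moser's inequality and Lemma \ref{K}(1) give
$\nm{G}_{L^\infty H^{r-1}}+\nm{G}_{\K_T^{r-1}}\ls\fE_\theta$.

We have $\dv R=(\delta_{ij}-B_{ij})\p_jv_i$ and
$\dt R=(I-B^T)\dt v-(\dt B)^Tv$. By \eqref{N} and Lemma \ref{K}(2), it therefore
suffices to bound
\[
G\,\dt v,\ \ G\,\nabla q,\ \ v\nabla v,\ \ G\,v\nabla v\ \text{ in }\K_T^{r-2},
\qquad G\,\nabla v\ \text{ in }\K_T^{r-1},\qquad (Gv)(0)\ \text{ in }H^\sigma.
\]
Lemma \ref{K}(3) and Moser's inequality give
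\begin{align}
\nm{Gg}_{\K_T^{r-2}}&\ls\mu\nm{g}_{\K_T^{r-2}},\label{p1}\\
\nm{Gg}_{\K_T^{r-1}}&\ls\mu\nm{g}_{\K_T^{r-1}}
+\fE_\theta\nm{g}_{L^\alpha L^\infty}.\label{p2}
\end{align}
Write $v=W+\tilde v$ and $q=\pi+\tilde q$. Then \eqref{p1} and \eqref{p2} handle
$G\dt v$, $G\nabla\tilde q$ and $G\nabla\tilde v$. Also
$\nm{(G\tilde v)(0)}_\sigma\ls\mu\fD_\theta$. The terms $G\nabla\pi$,
$G\nabla W$, $G(0,\cdot)W$ and $W\nabla v$ are $\ls\fE_\theta\fD_{s_1}$, because
$W$, $\nabla W$ and $\nabla\pi$ are multipliers on the spaces concerned.

For the remaining product we use $\dt F=\nabla v$ and Lemma \ref{K}(2),(3):
\begin{align*}
\nm{\tilde v\nabla v}_{\K_T^{r-2}}
&\ls\nm{\tilde v}_{L^\infty H^{r-2}}\nm{\nabla v}_{L^\alpha W^{1,\beta}}
+\nm{\tilde v}_{\A(L^\beta)}\nm{\nabla v}_{H^{(r-2)/2,\alpha}H^1}\\
&\ls\fD_\theta\,\mu+\fD_{s_1}\fE_\theta.
\end{align*}
A further factor $G$ is covered by \eqref{p1}. This proves \eqref{tame}.

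For \eqref{lip}, apply the same product rules with $r=r_1$ and $W=\pi=0$ to the
differences. Expansion in the Banach algebra $\A(H^{r_1-1})$ gives the bound
$\nm{G(F^1)-G(F^2)}_{\A(H^{r_1-1})}\ls\nm{\nabla(v^1-v^2)}_{L^\alpha H^{r_1-1}}$
needed for the coefficients.
\end{proof}

\subsection{Local Wellposedness Theorem}
For a state $U=(w,\eta)$ define
\[
\cE_\theta(U)=\nm{w}_\sigma+|\eta|_\theta,\qquad\cE=\cE_{s_1}.
\]
\begin{theorem}\label{local}
Let $U=(w_0,\eta_0)\in V^\sigma\times H^s$ with $\cE(U)$ small. Then \eqref{NS}
has a solution on $[0,1]$ with initial state $U$, and
\begin{equation}\label{locest}
\nm{(v,q)}_{\X^r}+\sup_{0\leq t\leq1}|\eta(t)|_\theta\ls\cE_\theta(U),
\qquad\theta=s_1,s_0,s.
\end{equation}
It is unique on every $[0,T]$ with $T\leq1$.
\end{theorem}
\begin{proof}
Map $(v,q)$ to the solution of \eqref{Lag} with right side $\cN(v,q)$. With
$W=\pi=0$, \eqref{tame} gives $\nm{\cN}_{\Y^r}\ls\fE_{s_1}\fE_\theta$. By Theorem
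\ref{linear}, for a suitable $C_0$ the map preserves the set
\[
\{(v,q):\ \nm{(v,q)}_{\X^r}\leq C_0\cE_\theta(U)\text{ for }\theta=s_1,s_0,s\}.
\]
This set is closed in $\X^{r_1}$ by weak lower semicontinuity, and the map is a
contraction there by \eqref{lip}.

For the fixed point, $X(t)-\id$ is small in $H^{r_1}\subset W^{1,\infty}$. So
$X(t)$ extends to a diffeomorphism of $\R^{n+1}$ close to the identity. It fixes
$\Sigma_b$ and maps $\Sigma$ onto the graph of a function $\eta(t)$, hence it maps
$\Omega$ onto $\Omega(t)$. Lemma \ref{transport} gives the bound on $\eta$.

Suppose that a second solution agrees with this one on $[0,T_0]$, where
$0\leq T_0<T$. By Lemma \ref{K}(1), its norm in $\X^{r_1}_{T'}$ is
$\ls\cE(U)+o(1)$ as $T'\downarrow T_0$. Theorem \ref{linear} and \eqref{lip} then
show that the two agree on $[0,T']$ for some $T'>T_0$. Uniqueness follows.
\end{proof}

\section{Global Wellposedness over a Curved Bottom}

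\subsection{Elliptic Estimates}
For $\eta\in L^2(\Sigma)$ define $S\eta\in V$ and $K\eta$ by
\[
a(S\eta,\phi)=-(\eta,\gamma\phi)\quad(\phi\in V),\qquad K\eta=-\gamma S\eta.
\]
Thus $S\eta$ is the steady Stokes flow with normal stress $\eta$. Let $\Pi\eta$
be its pressure. Every $\phi\in V$ satisfies
\begin{equation}\label{flux}
\gamma\phi=-D\cdot\int_{-b}^0\phi'\,dx_3.
\end{equation}
Conversely, if $Q\in H^2(\Sigma)$, then $\phi=\cC(\chi Q)\in V$ satisfies
$\gamma\phi=-D\cdot Q$ and $\nm{\phi}_1\ls|Q|_2$. Testing with such fields gives
\begin{equation}\label{coercive}
|D\eta|_{-2}^2\ls\nm{S\eta}_1^2\approx(K\eta,\eta)\ls|\eta|_0^2.
\end{equation}
We introduce the seminorm
\[
\ell(\eta)=\nm{D\eta_l}_{L^\infty}+|D^2\eta|_{-3}.
\]
By Bernstein's inequality, $\ell(\eta)\ls|D\eta|_{-2}$, and for every $m$
\[
\nm{D\eta_l}_{W^{m,\infty}}+|D^2\eta_l|_m+|\eta_h|_{-1}\ls\ell(\eta).
\]
The classical lubrication flow is
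\[
W[\eta]=\cC\Big(\tfrac16(x_3+b)^2(x_3-2b)D\eta_l\Big)\in V.
\]
It satisfies $W'=\frac12(x_3^2-b^2)D\eta_l$ and
$\gamma W=D\cdot(\frac13b^3D\eta_l)$. Finally let
\[
K_0=\kappa|D|^2P+\frac{1-P}{2|D|},\qquad\text{whose symbol is }
\approx|\xi|^2\langle\xi\rangle^{-3}.
\]

\begin{lemma}\label{param}
Let $W=W[\eta]$. For every $m$ and for $2\leq r\leq3$,
\begin{gather}
\nm{W}_{W^{m,\infty}}+\nm{DW}_m+\nm{W_3}_m\ls\ell(\eta),\label{W}\\
\nm{S\eta-W}_r+\nm{\Pi\eta-\eta_l}_{r-1}\ls\ell(\eta)+|\eta_h|_{r-3/2},
\label{SW}\\
K\eta=K_0\eta+D\cdot\cM\eta,\qquad\text{where $\cM$ is linear and }
|\cM\eta|_m\ls\ell(\eta).\label{KM}
\end{gather}
\end{lemma}
\begin{proof}
By density we may take $\eta$ smooth. Each term of $DW$ and $W_3$ contains either
two derivatives of $\eta_l$ or a derivative of $b$. Since $Db\in H^m$, this gives
\eqref{W}. Next, $\p_3^2W'=D\eta_l$, and $\p_3W'=0$ on $\Sigma$. So $(W,\eta_l)$
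solves the steady problem with normal stress $\eta_l$, up to errors that are
$O(\ell(\eta))$ in every $H^m$.

In the lower half space, the steady problem with normal stress $\eta_h$ has the
solution
\[
\cC\Psi,\quad\Psi=-\tfrac12|D|^{-3}(1-x_3|D|)e^{x_3|D|}D\eta_h,\qquad
\text{with pressure }e^{x_3|D|}\eta_h.
\]
Put $Z=\cC(\chi\Psi)\in V$ and $\pi_h=\chi e^{x_3|D|}\eta_h$. Then
$\gamma Z=-\eta_h/(2|D|)$ and $\nm{Z}_r+\nm{\pi_h}_{r-1}\ls|\eta_h|_{r-3/2}$. The
errors caused by the cutoff are supported away from $\Sigma$, so they are
$O(|\eta_h|_{-1})$ in every $H^m$. By Lemma \ref{stokes}, $Y=S\eta-W-Z\in V$
satisfies
\[
\nm{Y}_m+\nm{\Pi\eta-\eta_l-\pi_h}_{m-1}\ls\ell(\eta).
\]
This proves \eqref{SW}. By \eqref{flux}, the identity in \eqref{KM} holds with
$\cM\eta=\frac13(b_0^3-b^3)D\eta_l+\int_{-b}^0Y'dx_3$. The bound on $\cM\eta$
follows because $b-b_0\in H^m$.
\end{proof}

The operator $\cM$ is not small. The next lemma uses the positivity of $K$ in
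place of smallness.

\begin{lemma}\label{compare}
For $\eta\in L^2(\Sigma)$,
\[
\ell(\eta)\ls\Gamma:=|K\eta|_0+\int_{|\xi|\leq1}
\frac{|\widehat{K\eta}(\xi)|}{|\xi|}\,d\xi.
\]
\end{lemma}
\begin{proof}
For $\delta>0$ let $\eta^1=(K_0+\delta)^{-1}K\eta\in L^2$ and
$\eta^2=\eta-\eta^1$. The size of the symbol of $K_0$ gives
$\ell(\eta^1)\ls\Gamma$, uniformly in $\delta$. By \eqref{KM},
\[
K\eta^2=\delta\eta^1-D\cdot\cM\eta^1.
\]
Multiply by $\eta^2$, and use \eqref{coercive} and
$(\eta^1,\eta^2)\leq\frac14|\eta|_0^2$. We get
\[
|D\eta^2|_{-2}^2\ls\delta|\eta|_0^2+\ell(\eta^1)|D\eta^2|_{-2}.
\]
Hence $\ell(\eta)\ls\ell(\eta^1)+|D\eta^2|_{-2}\ls\Gamma+\delta^{1/2}|\eta|_0$.
Let $\delta\to0$.
\end{proof}

\subsection{Definition of Energy and Dissipation}
The energies $\cE_\theta$ were defined before Theorem \ref{local}. The quantities
that will decay are
\[
\cL(U)=\ell(\eta)+\nm{w-S\eta}_\sigma,\qquad
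\cD_\theta(U)=\cL(U)+|\eta_h|_{\theta-1},\qquad\cD=\cD_{s_1}.
\]
From the definitions and \eqref{coercive},
\begin{equation}\label{equiv}
\cD_\theta\ls\cE_\theta\ls|\eta|_0+\cL+[\eta]_\theta,\qquad
\cD\ls\cL+[\eta]_{s_1-1}.
\end{equation}

\subsection{Linear Decay Estimates}
On $\cH=H\times L^2(\Sigma)$ consider the linearized problem
\begin{equation}\label{lin}
(\dot w,\phi)+a(w,\phi)+(\eta,\gamma\phi)=0\quad(\phi\in V),\qquad
\dot\eta=\gamma w,
\end{equation}
where the dot is $\dt$. Its form is
$a(w,\phi)+(\eta,\gamma\phi)-(\gamma w,\phi_0)$, for test pairs
$(\phi,\phi_0)\in V\times L^2$. This form is continuous and accretive, and it is
coercive after a shift. So \eqref{lin} generates an analytic contraction
semigroup $\cT(t)$. Transposing the form shows that
$\cT(t)^*=\mathcal J\cT(t)\mathcal J$, where $\mathcal J(w,\eta)=(w,-\eta)$. The
solution of \eqref{Lag} with $(f,R,h)=0$ is $(v,\zeta)=\cT(t)(w_0,\eta_0)$.

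\begin{proposition}\label{lindecay}
Let $U_0$ be the initial state in Theorem \ref{main} or \ref{2d}. Then
\begin{equation}\label{ld1}
\cL(\cT(t)U_0)\ls\ep/t\qquad(t\geq1/2).
\end{equation}
If $N=(\phi^1,\gamma\phi^2)$ with $\phi^1,\phi^2\in V$, and if $t=0$ or
$t\geq1/2$, then
\begin{equation}\label{ld2}
(1+t)^{1/2}\nm{\cT(t)N}_\cH+(1+t)^{1+n/4}\cL(\cT(t)N)
\ls\nm{\phi^1}_1+\nm{\phi^2}_1.
\end{equation}
\end{proposition}
\begin{proof}
The case $t=0$ of \eqref{ld2} is immediate. All times below are bounded away from
zero.

\step{1: energy estimates}
Let $U(t)=(w,\eta)$ solve \eqref{lin} with $\nm{U(0)}_\cH=1$. We have
\[
\tfrac{d}{dt}\nm{U}_\cH^2=-2a(w,w),\qquad
\tfrac{d}{dt}\nm{\dot U}_\cH^2=-2a(\dot w,\dot w).
\]
Differentiating \eqref{lin} in time and testing with $w$ gives
\[
\tfrac{d}{dt}\big[(\dot w,w)+\tfrac12a(w,w)\big]=\nm{\dot w}_0^2-|\dot\eta|_0^2.
\]
For a large constant $C_1$, the function
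$I=(\dot w,w)+\frac12a(w,w)+C_1\nm{\dot U}_\cH^2$ therefore satisfies
\[
I\approx\nm{w}_1^2+\nm{\dot U}_\cH^2,\qquad\dot I\leq-\nm{\dot U}_\cH^2.
\]
By analyticity, $I(t_*)\ls1$ for any fixed $t_*>0$. Hence
$\int_{t_*}^\infty I\ls1$, and $I(t)\ls1/t$ because $I$ decreases. Since
$\nm{\dot U}_\cH$ also decreases,
$\frac t2\nm{\dot U(t)}_\cH^2\leq I(t/2)\ls1/t$. Apply these bounds also to the
solution $\dot U$, starting at time $t/2$. Altogether,
\[
\nm{w}_1\ls t^{-1/2},\qquad|\dot\eta|_0\ls t^{-1},\qquad
\nm{\dot w}_1\ls t^{-3/2},\qquad\nm{\ddot w}_0\ls t^{-2}.
\]
By \eqref{lin}, $w-S\eta=-A^{-1}\dot w$ and $\dot w-S\dot\eta=-A^{-1}\ddot w$. So
\begin{equation}\label{Seta}
\nm{S\eta}_1\ls t^{-1/2},\qquad\nm{w-S\eta}_1+\nm{S\dot\eta}_1\ls t^{-3/2}.
\end{equation}

\step{2: the slope}
We have $K\eta=-\dot\eta+\gamma(w-S\eta)$. By \eqref{flux}, \eqref{coercive} and
\eqref{Seta},
\[
|K\eta|_0\ls t^{-1},\qquad\big||D|^{-1}K\eta\big|_0\ls t^{-1/2},\qquad
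|DK\eta|_{-2}\ls t^{-3/2}.
\]
Split the integral in Lemma \ref{compare} at $|\xi|=\varrho=t^{-1/2}$. By the
Cauchy--Schwarz inequality it is
$\ls\varrho^{n/2}t^{-1/2}+\varrho^{n/2-2}t^{-3/2}$. Thus, for every $U\in\cH$,
\begin{equation}\label{ld0}
\cL(\cT(t)U)\ls t^{-1/2-n/4}\nm{U}_\cH.
\end{equation}
For $n=2$ this is \eqref{ld1}.

\step{3: duality}
Let $\phi^1\in H$ and $\phi^2\in V$. For $(w,\eta)$ as in Step 1,
\[
|(\phi^1,w)|+|(\gamma\phi^2,\eta)|=|(\phi^1,w)|+|a(S\eta,\phi^2)|
\ls t^{-1/2}(\nm{\phi^1}_0+\nm{\phi^2}_1).
\]
The formula for $\cT(t)^*$ gives
\begin{equation}\label{dual}
\nm{\cT(t)(\phi^1,\gamma\phi^2)}_\cH\ls t^{-1/2}(\nm{\phi^1}_0+\nm{\phi^2}_1).
\end{equation}
Together with \eqref{ld0} and $\cT(t)=\cT(t/2)^2$, this proves \eqref{ld2}.

Now let $n=1$. The part of $\eta_0$ with $|\xi|\leq t^{-1/2}$ has $L^2$ norm
$\ls\ep t^{-1/4}$, since $\eta_0\in L^1$. The rest equals $-DQ$ with
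$|Q|_2\ls\ep t^{1/4}$, so it equals $\gamma\phi^2$ with $\phi^2=\cC(\chi Q)$. By
\eqref{dual}, $\nm{\cT(t)U_0}_\cH\ls\ep t^{-1/4}$. Then \eqref{ld0} gives
\eqref{ld1}.
\end{proof}

\subsection{Nonlinear Estimates}
In this subsection $U=(w_0,\eta_0)$ is any state as in Theorem \ref{local}, and
$U(t)=(w(t),\eta(t))$ is the state of the resulting solution. All functionals are
evaluated at $U$, and $W=W[\eta_0]$.

\begin{proposition}\label{onestep}
If $\cE$ is small, then
\begin{equation}\label{os0}
\nm{(v-W,q-\eta_{0,l})}_{\X^{r_1}}+\int_0^1\nm{w-W}_1\,dt\ls\cD.
\end{equation}
Moreover there is $\tau\in[1/2,1]$ such that $U(\tau)\in V\times H^s$ and the
following hold.
\begin{enumerate}
\item $U(\tau)=\cT(\tau)U+(\phi^1,\gamma\phi^2)$, where $\phi^1,\phi^2\in V$ and
$\nm{\phi^1}_1+\nm{\phi^2}_1\ls\cE\cD$.
\item There are a universal $c>0$ and numbers $f_j,g_j\geq0$ such that, for
$j\geq0$ and $\theta=s_0,s$,
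\begin{gather*}
|\Delta_j\eta(\tau)|_0\leq e^{-c2^{-j}}|\Delta_j\eta_0|_0+f_j+g_j,\\
\nm{(2^{j\theta}f_j)}_{\ell^2}\ls\cE_\theta\cD,\qquad
\nm{(2^{js_*}g_j)}_{\ell^2}\ls\cL+|\eta_{0,h}|_{1/2}.
\end{gather*}
\end{enumerate}
\end{proposition}
\begin{proof}
\step{1: the linear solution}
Let $(v^L,q^L)$ solve \eqref{Lag} with $(f,R,h)=0$. The pair
$(y,q^y)=(v^L-S\eta_0,q^L-\Pi\eta_0)$ solves \eqref{Lag} with initial state
$(w_0-S\eta_0,0)$, with $f=R=0$, and with $h=-t\,\overline{K\eta_0}\,e_3$. By
Theorem \ref{linear}, \eqref{KM} and $s_*-2<1/2<s_1-1$,
\begin{equation}\label{y}
\nm{(y,q^y)}_{\X^{r_*}}\ls\nm{w_0-S\eta_0}_\sigma+|K\eta_0|_{s_*-1}
\ls\cL+|\eta_{0,h}|_{1/2}\ls\cD.
\end{equation}
With \eqref{SW}, this gives
$\nm{(v^L-W,q^L-\eta_{0,l})}_{\X^r}\ls\cD_\theta$.

\step{2: the nonlinear correction}
Use Lemma \ref{forcing} with this $W$ and with $\pi=\eta_{0,l}$. By Theorem
\ref{linear}, \eqref{locest} and \eqref{W},
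\begin{equation}\label{vvL}
\begin{gathered}
\nm{(v-v^L,q-q^L)}_{\X^r}\ls\mu\fD_\theta+\cE_\theta\fD_{s_1},\\
\fD_\theta\ls\cD_\theta+\mu\fD_\theta+\cE_\theta\fD_{s_1}.
\end{gathered}
\end{equation}
Since $\mu\ls\cE$ is small, the case $\theta=s_1$ gives $\fD_{s_1}\ls\cD$. It
follows that $\fD_\theta\ls\cD_\theta+\cE_\theta\cD$ for each $\theta$.

We now estimate $\mu$ more carefully. Split $\eta_0=\eta_{0,l}+\eta_{0,h}$ and
$v=W+(v-W)$ in the formula for $F$. Bernstein's inequality gives
\[
\mu\ls\nm{\eta_{0,l}}_{L^\beta}+|\eta_{0,h}|_{s_1}+\cD.
\]
Let $\vartheta=(\theta-s_1)/(1+\theta-s_1)$, so that $\vartheta\leq\vartheta_0$
by \eqref{beta}. The Gagliardo--Nirenberg inequality and interpolation between
$H^{s_1-1}$ and $H^\theta$ give
\[
\nm{\eta_{0,l}}_{L^\beta}\ls|\eta_0|_0^{1-\vartheta_0}
|D^2\eta_{0,l}|_0^{\vartheta_0},\qquad
|\eta_{0,h}|_{s_1}\ls\cE_\theta^{1-\vartheta}\cD^\vartheta,\qquad
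|\eta_{0,h}|_{\theta-1}\ls\cE_\theta^{\vartheta}\cD^{1-\vartheta}.
\]
Since $\cD\ls\cE_\theta$, we get $\mu\ls\cE_\theta^{1-\vartheta}\cD^\vartheta$
and $\cD_\theta\ls\cE_\theta^\vartheta\cD^{1-\vartheta}$. Therefore
\begin{equation}\label{key}
\mu\fD_\theta\ls\cE_\theta\cD,\qquad
\nm{(v-v^L,q-q^L)}_{\X^r}\ls\cE_\theta\cD.
\end{equation}

\step{3: return to the flattened variables}
Fix $t$, and let $\Theta=X(t)^{-1}\circ\Phi_{\eta(t)}$. Then
$w=B_{\eta(t)}^T(v\circ\Theta)$. Extend $X(t)-\id$, $\Phi_{\eta(t)}-\id$, $W$ and
$v-W$ to $\R^{n+1}$. By \eqref{locest} and Lemma \ref{diffeo},
\[
\nm{\Theta-\id}_{H^{r_1}}+\nm{B_{\eta(t)}-I}_{r_1-1}\ls\cE.
\]
With $\Theta_\lambda=\id+\lambda(\Theta-\id)$ we have
\[
w-v=(B^T_{\eta(t)}-I)(v\circ\Theta)
+\int_0^1(\nabla v\circ\Theta_\lambda)(\Theta-\id)\,d\lambda.
\]
Insert $v=W+(v-W)$. The factors $B_{\eta(t)}-I$ and $\Theta-\id$ belong to $H^1$
and are multipliers of $H^1$. Hence
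\[
\nm{w-v}_1\ls\cE\big(\nm{W}_{W^{2,\infty}}+\nm{v-W}_2\big).
\]
Integrate in time, and use $\fD_{s_1}\ls\cD$ and \eqref{key}. We obtain
\eqref{os0} and
\[
\int_0^1\nm{w-v^L}_1\,dt\ls\cE\cD.
\]
Choose $\tau\in[1/2,1]$ with $w(\tau),v^L(\tau)\in V$ and
$\nm{(w-v^L)(\tau)}_1\ls\cE\cD$. Since $\dt\eta=\gamma w$, assertion (1) holds with
$\phi^1=(w-v^L)(\tau)$ and $\phi^2=\int_0^\tau(w-v^L)\,dt$.

\step{4: damping of short waves}
On $\Sigma$ we have
\[
\zeta(\tau)=(1-\tau K_0)\eta_0
+\Big(\int_0^\tau\gamma y\,dt-\tau D\cdot\cM\eta_0\Big)
+\int_0^\tau(v-v^L)_3\,dt.
\]
On the support of $\Delta_j$, the symbol of $1-\tau K_0$ is $1-\tau/(2|\xi|)$,
which lies in $[0,e^{-c2^{-j}}]$. By \eqref{y} and \eqref{KM}, the second term is
$O(\cL+|\eta_{0,h}|_{1/2})$ in $H^{s_*}$. Its blocks define $g_j$. By
\eqref{key}, the third term is $O(\cE_\theta\cD)$ in $H^\theta$.

Finally, $\eta(\tau)\circ(\id+\varphi)=\zeta(\tau)$ with
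$\varphi=\int_0^\tau v'|_\Sigma\,dt$. By \eqref{W},
\[
\nm{D\varphi}_{L^\infty}\ls\cD,\qquad|D\varphi|_{\theta-1}\ls\cL+\fD_\theta.
\]
Also $|\zeta|_\theta\ls\cE_\theta$ and
$\nm{D\zeta}_{L^\infty}\leq\nm{F}_{L^\infty}\ls\mu$. By \eqref{key}, the quantity
$\mathcal R$ of Lemma \ref{transport} is $\ls\cE_\theta\cD$. Let $f_j$ be the sum
of the number $c_j$ of that lemma and the norm of the $j$th block of the third
term. Then (2) follows.
\end{proof}

\subsection{A Priori Estimates}
Start from $t_0=0$ and $U_0$. As long as $\cE(U_k)$ is small, apply Proposition
\ref{onestep} to $U_k=(w_k,\eta_k)$. Let $t_{k+1}=t_k+\tau$, and let $U_{k+1}$ be
the resulting state. Then $k/2\leq t_k\leq k$.

\begin{theorem}\label{apriori}
If $\ep$ is small, then $U_k$ is defined for all $k$, and
\[
\cE_{s_0}(U_k)\ls\ep,\qquad\cD(U_k)\ls\frac{\ep}{1+k},\qquad
\cE_s(U_k)\ls\ep(1+k)^{C\ep}.
\]
\end{theorem}
\begin{proof}
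We prove by induction that
\begin{equation}\label{ind}
\cE_{s_0}(U_i)\leq M\ep,\qquad\cD(U_i)\leq\frac{M\ep}{1+i}.
\end{equation}
The constant $M$ will be large, and implicit constants do not depend on it. We
take $\ep$ so small that $M^2\ep\leq1$ and $M\ep$ is small. The case $i=0$ is
clear. Assume \eqref{ind} for $i\leq k$, and let $1\leq m\leq k+1$. We use the
elementary bounds
\begin{equation}\label{sums}
\sum_{i<m}\frac{(1+i)^{-1}}{(m-i)^{1+\delta}}\ls\frac1m,\qquad
\sum_{i<m}\frac{(1+i)^{-1+\delta/2}}{(m-i)^{\delta}}\ls1,
\end{equation}
valid for fixed $\delta>0$ and for fixed $\delta\in(0,1)$ respectively.

\step{1: the low norms}
Proposition \ref{onestep}(1) gives
\[
U_m=\cT(t_m)U_0+\sum_{i<m}\cT(t_m-t_{i+1})(\phi_i^1,\gamma\phi_i^2),\qquad
\nm{\phi_i^1}_1+\nm{\phi_i^2}_1\ls\frac{M^2\ep^2}{1+i}\leq\frac{\ep}{1+i}.
\]
Proposition \ref{lindecay} and \eqref{sums} yield
\begin{equation}\label{low}
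\nm{U_m}_\cH\ls\ep,\qquad\cL(U_m)\ls\frac{\ep}{1+m}.
\end{equation}
These bounds also hold for $m=0$. Let $\varkappa=3/(2s_1)$, which is less than
$1$. For $i\leq k$, interpolation gives
\[
|\eta_{i,h}|_{1/2}\leq|\eta_{i,h}|_{-1}^{1-\varkappa}
|\eta_{i,h}|_{s_1-1}^{\varkappa}\ls\frac{M^\varkappa\ep}{1+i}.
\]

\step{2: the high frequencies}
Iterate Proposition \ref{onestep}(2). For $j,N\geq0$ and fixed $\delta\geq0$ we
have $e^{-cN2^{-j}}\ls2^{j\delta}(1+N)^{-\delta}$. By Minkowski's inequality, for
$\theta\in\{s_0,s\}$ and $\rho\leq\theta$,
\begin{equation}\label{duh}
[\eta_m]_\rho\ls\frac{\ep}{m^{s-\rho}}
+\sum_{i<m}\frac{M\ep\,\cE_\theta(U_i)}{(1+i)(m-i)^{\theta-\rho}}
+\sum_{i<m}\frac{M^\varkappa\ep}{(1+i)(m-i)^{s_*-\rho}}.
\end{equation}
We use this three times, together with \eqref{equiv}, \eqref{sums} and
\eqref{low}.

First take $\rho=\theta=s$. Then
$\cE_s(U_m)\ls M^\varkappa\ep+M\ep\sum_{i<m}\cE_s(U_i)/(1+i)$. The discrete
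Gronwall inequality gives
\begin{equation}\label{top}
\cE_s(U_m)\ls M^\varkappa\ep(1+m)^{CM\ep}.
\end{equation}
Next take $\rho=s_0$ and $\theta=s$, and insert \eqref{top}. If
$CM\ep\leq(s-s_0)/2$, we get
\[
\cE_{s_0}(U_m)\ls M^\varkappa\ep+M^{1+\varkappa}\ep^2\ls M^\varkappa\ep.
\]
Last take $\rho=s_1-1$ and $\theta=s_0$. Now $s-\rho$, $\theta-\rho$ and
$s_*-\rho$ all exceed $1$, so
\[
\cD(U_m)\ls\frac{M^\varkappa\ep+M^2\ep^2}{1+m}\ls\frac{M^\varkappa\ep}{1+m}.
\]
Because $\varkappa<1$, a large $M$ gives \eqref{ind} for $i=k+1$. The last
assertion of the theorem is \eqref{top}.
\end{proof}

\subsection{Global Wellposedness}
\begin{proof}[Proof of Theorems \ref{main}, \ref{2d} and \ref{heat}]
\step{1: existence and uniqueness}
Theorem \ref{apriori} gives a solution on each interval $[t_k,t_{k+1}]$, and
$t_k\to\infty$. The labels used on the $k$th interval differ from the initial
labels by a diffeomorphism of $\Omega$ that is independent of time. It is a finite
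composition of maps that extend to diffeomorphisms of $\R^{n+1}$ in
$\id+H^{s+1/2}$. By Lemma \ref{diffeo} such a change of labels preserves
$\X^{s+1/2}$. The velocity is continuous in $L^2$ at each $t_k$, and the
$\K$-norms are defined by zero extension. So the pieces form a solution on every
$[0,T]$. Any other solution coincides with it on $[t_k,t_{k+1}]$ for every $k$, by
induction and Theorem \ref{local}.

The bounds \eqref{bound} follow from \eqref{locest}, Lemma \ref{diffeo} and
Theorem \ref{apriori}. The second bound in \eqref{decay} follows from \eqref{os0}
and \eqref{W}.

\step{2: asymptotics}
Let $t\in[t_k,t_{k+1}]$ and $\delta_k=\ep/(1+k)$. Use
$\dt\eta=u_3-u'\cdot D\eta$ together with \eqref{os0} and \eqref{W}. We get
$\int_{t_k}^{t_{k+1}}\nm{\dt\eta}_{L^2\cap L^\infty}\ls\delta_k$. Since
$s_1-1>n/2$, it follows that
\begin{equation}\label{inter}
\nm{\eta(t)-\eta_k}_{L^2\cap L^\infty}+\nm{\eta_h(t)}_{L^2\cap L^\infty}
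\ls\delta_k.
\end{equation}
By \eqref{os0} and \eqref{W} we also have
\begin{equation}\label{uL2}
\nm{u(t)}_{L^2(\Omega(t))}\ls|D\eta_{k,l}|_0+\delta_k.
\end{equation}
Write $\dt\eta=\gamma W[\eta_k]+\gamma(w-W[\eta_k])$. By \eqref{flux},
\eqref{os0} and $b-b_0\in L^2$,
\[
\dt\eta=\kappa\Delta\eta_{k,l}+D\cdot Q_1,\qquad
\int_{t_k}^{t_{k+1}}|Q_1|_0\,dt\ls\delta_k.
\]
Applying $P$ gives $\dt\eta_l-\kappa\Delta\eta_l=D\cdot Q$, where
$Q=PQ_1+\kappa DP(\eta_{k,l}-\eta)$. The field $Q$ has Fourier support in
$|\xi|\leq1/2$, and $\int_{t_k}^{t_{k+1}}|Q|_0\,dt\ls\delta_k$ by \eqref{inter}.

On such fields, the operator $e^{\kappa t\Delta}D\cdot{}$ maps $L^2$ into $L^2$,
$L^\infty$ and $\dot H^1$ with norms $\ls(1+t)^{-\omega}$, where $\omega=1/2$,
$1/2+n/4$ and $1$ respectively. By Duhamel's formula, $\eta_l-P\eta^\flat$ is
bounded in these three spaces by
\[
C\sum_{t_k\leq t}(1+t-t_k)^{-\omega}\delta_k\ls\ep(1+t)^{-\omega}\log(2+t).
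\]
The function $(1-P)\eta^\flat$ decays exponentially in $H^s$. Also
$|DP\eta^\flat(t_k)|_0\ls|D\eta^\flat(t)|_0$ for $t\in[t_k,t_{k+1}]$. With
\eqref{inter} and \eqref{uL2}, this proves Theorem \ref{heat}. The first bound in
\eqref{decay} follows, because
$\nm{\eta^\flat}_{L^\infty}+|D\eta^\flat|_0\ls\ep(1+t)^{-1/2}$ in both dimensions.
\end{proof}

\appendix
\section{Analytic Tools}

\subsection{Regularity in Time}\label{time}
The spaces $Y,Y_1,Y_2$ are Hilbert spaces.

\begin{lemma}\label{mikhlin}
Let $m(\lambda):Y_1\to Y_2$ be bounded and holomorphic in
$\{|\arg\lambda|<3\pi/4,\ |\lambda|>\lambda_0\}$, where $\lambda_0>0$. Then
$m(2\lambda_0+\dt)$ is bounded from $L^\alpha(\R;Y_1)$ to $L^\alpha(\R;Y_2)$, and
it preserves support in $[0,\infty)$.
\end{lemma}
\begin{proof}
Cauchy's estimate gives $\nm{m'(\lambda)}\ls|\lambda|^{-1}$ on
$\operatorname{Re}\lambda=2\lambda_0$. Apply Mikhlin's theorem
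\cite[Theorem 6.1.6]{BL} and the Paley--Wiener theorem.
\end{proof}

Let $\Lambda\geq1$ be self-adjoint on $L^2(\Omega)$ with
$D(\Lambda^3)=H^3(\Omega)$. By interpolation, $D(\Lambda^\rho)=H^\rho(\Omega)$ for
$0\leq\rho\leq3$. Lemma \ref{mikhlin} shows that, for $0<\rho<2$,
\[
\nm{g}_{\K^\rho}\approx
\nm{(\Lambda^\rho+(2\lambda_0+\dt)^{\rho/2})g}_{L^\alpha L^2}.
\]

\begin{lemma}\label{K}
Let $0\leq\rho<2/\alpha$ and $T\leq1$.
\begin{enumerate}
\item Multiplication by the indicator $1_I$ of an interval is bounded on
$\K^\rho$, uniformly in $I$. For fixed $g$, $\nm{1_Ig}_{\K^\rho}\to0$ as
$|I|\to0$. Also $\nm{g}_{\K_T^\rho}\ls\nm{g}_{L^\alpha H^\rho}+\nm{g}_{\A(L^2)}$.
\item $\K^\rho\subset H^{(\rho-\rho')/2,\alpha}(\R;H^{\rho'})$ for
$0\leq\rho'\leq\rho$. Hence $\nabla:\K^\rho\to\K^{\rho-1}$ if $\rho\geq1$.
\item Let $Y_0$ be a Banach space with $Y_0\cdot Y_1\subset Y_2$, and let
$0\leq\omega\leq1$. For $g$ supported in $[0,T]$,
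$\nm{Gg}_{H^{\omega,\alpha}(\R;Y_2)}\ls\nm{G}_{\A(Y_0)}
\nm{g}_{H^{\omega,\alpha}(\R;Y_1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The indicator of a half line is a multiplier of $H^{\omega,\alpha}(\R;Y)$ for
$0\leq\omega<1/\alpha$ \cite{MV}. This gives the first claim in (1). For smooth
$g$, the second claim follows by interpolating between $L^\alpha$ and a slightly
larger $\omega$; the general case follows by density. For the third claim, extend
$g$ by constants in time and cut it off smoothly.

For (2), apply Lemma \ref{mikhlin} to
$\Lambda^{\rho'}\lambda^{(\rho-\rho')/2}(\Lambda^\rho+\lambda^{\rho/2})^{-1}$. For
(3), extend $G$ by constants. Multiplication by $G$ is then bounded on $L^\alpha$
and on $W^{1,\alpha}$, and we interpolate.
\end{proof}

\subsection{Composition and Transport}
The following facts are standard; see \cite{IKT}.

\begin{lemma}\label{diffeo}
Let $\rho>1+N/2$. The orientation preserving $C^1$ diffeomorphisms $\Theta$ of
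$\R^N$ with $\Theta-\id\in H^\rho$ form a group. Composition with such a map is
bounded on $H^{\rho'}$ for $0\leq\rho'\leq\rho$. When $\Theta-\id$ is small in
$H^\rho$, the bounds for $\Theta^{\pm1}$ are uniform, and
$\nm{\Theta^{-1}-\id}_{H^\rho}\ls\nm{\Theta-\id}_{H^\rho}$.
\end{lemma}

\begin{lemma}\label{transport}
Let $\zeta,\varphi\in H^\theta(\R^n)$, with $|\varphi|_{s_1}$ small. Let
$\eta\circ(\id+\varphi)=\zeta$, and put
\[
\mathcal R=\nm{D\varphi}_{L^\infty}|\zeta|_\theta
+\nm{D\zeta}_{L^\infty}|D\varphi|_{\theta-1}.
\]
Then $|\eta|_\theta\ls|\zeta|_\theta+\mathcal R$. Moreover
$|\Delta_j\eta|_0\leq|\Delta_j\zeta|_0+c_j$, where the numbers $c_j$ do not depend
on $\theta$ and $\nm{(2^{j\theta}c_j)}_{\ell^2}\ls\mathcal R$.
\end{lemma}
\begin{proof}
For $0\leq\lambda\leq1$ let $\psi=\id+\lambda\varphi$,
$g=\zeta\circ\psi^{-1}$ and $z=\varphi\circ\psi^{-1}$. Then
$\p_\lambda g+z\cdot Dg=0$, with $g|_{\lambda=0}=\zeta$ and
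$g|_{\lambda=1}=\eta$. We have
$Dg=\big(D\zeta(I+\lambda D\varphi)^{-1}\big)\circ\psi^{-1}$, and similarly for
$Dz$. Since $\theta-1\leq s_1$, Lemma \ref{diffeo} and Moser's inequality give
\[
|g|_\theta\ls|\zeta|_\theta+\nm{D\zeta}_{L^\infty}|D\varphi|_{\theta-1},\qquad
|Dz|_{\theta-1}\ls|D\varphi|_{\theta-1}.
\]
Also $\nm{Dg}_{L^\infty}\ls\nm{D\zeta}_{L^\infty}$ and
$\nm{Dz}_{L^\infty}\ls\nm{D\varphi}_{L^\infty}$. The $L^2$ estimate for
$\Delta_jg$ shows that we may take
\[
c_j=\int_0^1\Big(\tfrac12\nm{D\cdot z}_{L^\infty}|\Delta_jg|_0
+|[z\cdot D,\Delta_j]g|_0\Big)d\lambda.
\]
We conclude with the commutator estimate \cite[Lemma 2.100]{BCD}, valid for
$\theta>0$:
\[
\big\Vert\big(2^{j\theta}|[z\cdot D,\Delta_j]g|_0\big)\big\Vert_{\ell^2}
\ls\nm{Dz}_{L^\infty}|g|_\theta+\nm{Dg}_{L^\infty}|Dz|_{\theta-1}.\qedhere
\]
\end{proof}

\section{Estimates for Fundamental Equations}

\subsection{Steady Stokes Equation}
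Korn's inequality in $\Omega$ and the following lemma are due to Beale
\cite[Sections 2, 3]{Be1}; see also \cite[Sections 2.2, 2.3]{Wu}. Noninteger
orders follow by interpolation.

\begin{lemma}\label{stokes}
Let $m\geq2$, $f\in H^{m-2}(\Omega)$ and $h\in H^{m-3/2}(\Sigma)$. Let $w\in V$
solve $a(w,\phi)=(f,\phi)-(h,\phi|_\Sigma)$ for all $\phi\in V$. Then there is a
unique $q$ with $-\Delta w+\nabla q=f$ in $\Omega$ and $(qI-\dm w)e_3=h$ on
$\Sigma$. Moreover
\[
\nm{w}_m+\nm{q}_{m-1}\ls\nm{f}_{m-2}+|h|_{m-3/2}.
\]
\end{lemma}

\subsection{Divergence Equation}
The construction below follows the correction of the divergence in \cite{Be1}.

\begin{lemma}\label{Q}
There is a linear operator $\cQ$, bounded on $H^\rho(\Omega)$ for
$0\leq\rho\leq1$, with these properties.
\begin{enumerate}
\item If $R\in{}_0H^1$, then $R-\cQ R\in V$. For such $R$, the field $\cQ R$ is
the image of $\dv R$ under an operator that is bounded from $H^\rho$ to
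$H^{\rho+1}$ for every $\rho\geq0$.
\item $\cQ=0$ on $V^\sigma$.
\item $1-\cQ$ maps ${}_0H^\sigma$ boundedly into $D(A^{\sigma/2})$. In particular
$V^\sigma\subset D(A^{\sigma/2})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $(y',y_3)\mapsto(y',b(y')(y_3-1))$ takes the strip $\R^n\times(0,1)$ onto
$\Omega$. Its Piola transform preserves the Sobolev spaces and the conditions on
the bottom, and it multiplies divergences by $b$. So we may work in the strip.

Given $R\in L^2$, let $\pi\in H^1$ vanish at $y_3=1$ and satisfy
$(\nabla\pi,\nabla\phi)=(R,\nabla\phi)$ for all $\phi\in H^1$ vanishing at
$y_3=1$. Set
\[
\cQ R=\nabla\pi-\cC\big(y_3e^{-y_3\langle D\rangle}D\pi|_{y_3=0}\big).
\]
The trace theorem gives $\nm{\cQ R}_\rho\ls\nm{\pi}_{\rho+1}$ for $\rho\geq0$.
Elliptic regularity gives $\nm{\pi}_{\rho+1}\ls\nm{R}_\rho$ for $0\leq\rho\leq1$.

If $R\in{}_0H^1$, then $\Delta\pi=\dv R$, and $\p_3\pi=0$ at $y_3=0$. Hence
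$\nm{\pi}_{\rho+2}\ls\nm{\dv R}_\rho$ and $\dv\cQ R=\dv R$, and $\cQ R=0$ at
$y_3=0$. This proves (1). If $R\in V^\sigma$, then $\pi=0$, which proves (2). By
(1) and density, $1-\cQ$ maps ${}_0H^1$ to $V=D(A^{1/2})$ and $L^2$ to $H$.
Interpolation gives (3).
\end{proof}

\end{document}
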